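\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{pro}{Proposition}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\II}{\mathfrak{I}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\w}{w}

\title[Stabilizer codes from evaluation and matrix-product codes]{Stabilizer codes from evaluation and matrix-product codes: a short proof by parity checks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Galindo, Hernando and Ruano on stabilizer codes coming from matrix-products of Reed-Muller, hyperbolic and affine variety codes. It uses only the parity checks that define these codes and needs no duality theorem, footprint bound or convex geometry. Their characterization of the hyperbolic codes that contain their duals is obtained along the way, and subfield-subcodes are also treated.
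\end{abstract}

\maketitle

\section{Introduction}

Quantum information can be protected from noise by stabilizer codes, and many of these come from classical linear codes. Let $q$ be a prime power. An $[[n,k,d]]_q$ stabilizer code encodes $k$ qudits into $n$ and has minimum distance $d$. We write $C^\perp$ for the Euclidean dual of a linear code $C$ and $\w(c)$ for the weight of a word $c$. The passage from classical to quantum codes is the CSS construction \cite{CS,St}, in the following form. It is the only result on codes that we use without proof.

\begin{teo}\label{css}\cite[Corollary 21]{KKKS}
Every linear $[n,k,d]$ code over $\F_q$ that contains its dual gives an $[[n,2k-n,\geq d]]_q$ stabilizer code.
\end{teo}

Galindo, Hernando and Ruano apply this construction to matrix-product codes whose constituents are duals of monomial evaluation codes. Their main theorem \cite[Theorem 11]{GHR} gives the resulting parameters. Its proof rests on explicit descriptions of the duals of Reed-Muller, hyperbolic, affine variety and matrix-product codes, and on the known distances of Reed-Muller, hyperbolic \cite{GH} and matrix-product codes \cite{BN,OS,HLR}. It also needs a criterion for a hyperbolic code to contain its dual \cite[Theorem 6]{GHR}. That criterion is proved in three cases, by locating lattice points with respect to two real hypersurfaces.

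Some of these ingredients have a unified treatment. Duals of monomial evaluation codes are described in \cite{BO,LMS}, and \cite{CLMS} gives both the dual and the distance when the set of monomials is closed under division. Along this route one still computes generators of the dual first, and then bounds the weights of their linear combinations.

In this paper we prove the whole theorem, including those ingredients that remain necessary, without finding generators for any constituent. There are two simplifications. First, distances are read from the parity checks: if a nonzero word has small weight, a greedy choice produces a check that meets its support in exactly one point, so it is not a codeword (Lemma \ref{dist}). Second, the three bounds in the hyperbolic criterion are a single number, the distance of the smallest Reed-Muller code containing its dual. The criterion therefore needs no inequality beyond the one already required for Reed-Muller codes.

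The formula in Lemma \ref{dist} is known. Its lower bound is an instance of the Feng-Rao bound \cite{FR}, and the equality follows from \cite[Theorems 3.3 and 3.9]{CLMS}. For Reed-Muller codes given by generators, there is an elementary inductive proof in \cite{BN}. Our greedy choice is a $q$-ary form of the halving argument used for witness sets of binary vectors, see \cite{KLRS}. Lemma \ref{mu} is the classical minimization behind the Reed-Muller distance, see \cite{Ge}. The closest precedent for our second step is the determination of the largest Reed-Muller code inside a hyperbolic one \cite[Section 4]{CGL}. We use the dual form of that inclusion, and we are not aware of an earlier derivation of the criterion from it.

The paper is arranged as follows. Section \ref{matrix} deals with matrix-product codes and Section \ref{families} with the three families of constituents. Section \ref{subfield}, which is not needed for the main theorem, covers subfield-subcodes. The main theorem is Theorem \ref{main} in Section \ref{quantum}, where we also record some corrections to the formulas printed in \cite{GHR}.

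\section{Matrix-product codes}\label{matrix}

Let $C_1,\ldots,C_s$ be nonzero linear codes over $\F_q$ with parameters $[n,k_i,d_i]$. Let $A$ be an $s\times s$ matrix over $\F_q$ which is {\it orthogonal}, that is, $AA^t$ is the identity. Denote by $\delta_i$ the minimum distance of the code spanned by the first $i$ rows of $A$. We regard an element of $C_1\times\cdots\times C_s$ as an $n\times s$ matrix $M$ whose $i$th column lies in $C_i$. The {\it matrix-product code} $\CC=[C_1,\ldots,C_s]\cdot A$ consists of the matrices $MA$, read as words of length $ns$.

The next result and its weight count come from \cite{BN,OS,HLR}. Checking inner products directly, as in \cite{MJ}, spares us a formula for $\CC^\perp$.

\begin{pro}\label{mp}
The code $\CC$ has dimension $\sum_i k_i$ and minimum distance at least $\min_i \delta_id_i$, with equality if $C_1\supset\cdots\supset C_s$. If every $C_i$ contains its dual, so does $\CC$.
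\end{pro}

\begin{proof}
The inner product of two $n\times s$ matrices $M,N$ is the trace of $MN^t$, so the linear bijection $M\mapsto MA$ preserves it. Hence $\CC$ inherits its dimension and the dual containment from $C_1\times\cdots\times C_s$.

Suppose that the last nonzero column of $M$ is the $i$th. Then $M$ has at least $d_i$ nonzero rows. Each of them gives a row of $MA$ that is a nonzero combination of the first $i$ rows of $A$. Thus $\w(MA)\geq\delta_id_i$.

In the nested case, fix $i$. Take a column $c\in C_i$ of weight $d_i$ and a row $\lambda$, supported on the first $i$ positions, with $\w(\lambda A)=\delta_i$. Then $M=c\lambda$ lies in $C_1\times\cdots\times C_s$ and $\w(MA)=\delta_id_i$.
\end{proof}

\section{Three families of codes and their parity checks}\label{families}

Let $Z=Z_1\times\cdots\times Z_m$, where $Z_j\subset\F_q$ has $N_j\geq1$ elements, and put $n=N_1\cdots N_m$. We view words of length $n$ as functions $Z\to\F_q$. Set $\HH=\prod_j\{0,\ldots,N_j-1\}$. The $n$ monomials $X^{\ba}=X_1^{\alpha_1}\cdots X_m^{\alpha_m}$, $\ba\in\HH$, span these functions by Lagrange interpolation, so they form a basis. For $\Delta\subset\HH$, let $E_\Delta$ be the span of the $X^{\ba}$ with $\ba\in\Delta$, and let $C_\Delta=E_\Delta^\perp$. Then
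\begin{equation}\label{dim}
\dim C_\Delta=n-\card\Delta .
\end{equation}
Inner products of monomials factor as
\begin{equation}\label{inner}
X^{\ba}\cdot X^{\bb}=\prod_{j=1}^m\ \sum_{x\in Z_j}x^{\alpha_j+\beta_j}.
\end{equation}
The sum of $x^e$ over a multiplicative subgroup of order $N$ is a geometric series, equal to $N\neq0$ if $N$ divides $e$ and to $0$ otherwise. Consequently, the sum of $x^e$ over $\F_q$ is $-1$ if $e$ is a positive multiple of $q-1$, and $0$ for all other $e\geq0$.

Write $\pi(\ba)=\prod_j(\alpha_j+1)$. We call $\Delta$ {\it decreasing} if $\ba\in\Delta$ and $\bb\leq\ba$ (coordinatewise, in $\HH$) imply $\bb\in\Delta$.

\begin{lem}\label{dist}
If $\Delta\neq\HH$ is decreasing, the minimum distance of $C_\Delta$ is
\[
\min\{\pi(\ba)\mid\ba\in\HH\setminus\Delta\}.
\]
\end{lem}

\begin{proof}
Start with the support of a nonzero $c\in C_\Delta$ and, for $j=1,\ldots,m$ in turn, do the following. Let $\alpha_j+1$ be the number of values that the $j$th coordinate takes on the remaining points. Choose a least frequent one and keep only the points having it. Let $f_j$ be the product of $X_j-v$ over the $\alpha_j$ discarded values $v$.

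Step $j$ divides the number of points by at least $\alpha_j+1$, and exactly one point $P$ survives all the steps. Hence $\w(c)\geq\pi(\ba)$. The polynomial $f=f_1\cdots f_m$ vanishes at every discarded point but not at $P$, so $c\cdot f=c(P)f(P)\neq0$ and $f\notin E_\Delta$. All monomials of $f$ divide $X^{\ba}$, and therefore $\ba\notin\Delta$.

Conversely, let $\ba\in\HH\setminus\Delta$. For each $j$ there is a nonzero function $g_j$ on $Z_j$, of weight at most $\alpha_j+1$, orthogonal to $X_j^e$ for $0\leq e<\alpha_j$: solve $\alpha_j$ homogeneous equations in $\alpha_j+1$ unknowns. The word $c(x)=\prod_jg_j(x_j)$ is nonzero and has weight at most $\pi(\ba)$. Every $\bb\in\Delta$ has some $\beta_j<\alpha_j$, so $c\cdot X^{\bb}=\prod_j(g_j\cdot X_j^{\beta_j})=0$. Thus $c\in C_\Delta$.
\end{proof}

\subsection{Reed-Muller codes}\label{rm}
Here and in the next subsection $Z=\F_q^m$. Put $L=m(q-1)$, $|\ba|=\sum_j\alpha_j$ and $\hat{\ba}=(q-1-\alpha_1,\ldots,q-1-\alpha_m)$. For integers $0\leq u\leq L$, define the nondecreasing function
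\[
\mu(u)=\min\{\pi(\ba)\mid\ba\in\HH,\ |\ba|\geq u\}.
\]

\begin{lem}\label{mu}
The minimum $\mu(u)$ is attained exactly at the exponents with $|\ba|=u$ having at most one coordinate outside $\{0,q-1\}$. Hence $\mu(u)=(b+1)q^a$ if $u=a(q-1)+b$ with $a\geq0$ and $0\leq b\leq q-1$.
\end{lem}

\begin{proof}
Let $\ba$ attain the minimum. Lowering a coordinate lowers $\pi$, so $|\ba|=u$. If $0<\alpha_i\leq\alpha_j<q-1$ with $i\neq j$, moving one unit from $\alpha_i$ to $\alpha_j$ would also lower $\pi$, because $\alpha_i(\alpha_j+2)<(\alpha_i+1)(\alpha_j+1)$. So $\ba$ has the stated form, which determines it up to the order of its coordinates.
\end{proof}

The {\it Reed-Muller code} $RM(r,m)$ is $E_\Delta$ for the decreasing set $\Delta=\{\ba\in\HH\mid|\ba|\leq r\}$.

\begin{pro}\label{reed}
If $0\leq 2r<L$, then $RM(r,m)$ is self-orthogonal. Its dual has minimum distance $\mu(r+1)$ and dimension
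\begin{equation}\label{rmdim}
\sum_{j=0}^m(-1)^j\binom mj\binom{(m-j)q-(r+1)}{m(q-1)-jq-(r+1)},
\end{equation}
where binomial coefficients with negative lower entry are zero.
\end{pro}

\begin{proof}
If $|\ba|,|\bb|\leq r$, then $\alpha_j+\beta_j<q-1$ for some $j$, and (\ref{inner}) vanishes. Lemma \ref{dist} gives the distance. By (\ref{dim}) and the bijection $\ba\mapsto\hat{\ba}$, the dimension is the number of $\ba\in\HH$ with $|\ba|\leq\rho$, where $\rho=L-r-1$. There are $\binom{m+\rho-jq}{\rho-jq}$ tuples of $m$ nonnegative integers with sum at most $\rho$ in which $j$ prescribed entries are at least $q$. Inclusion-exclusion now yields (\ref{rmdim}).
\end{proof}

\subsection{Hyperbolic codes}\label{hyp}
Let $t$ be such that $q^m-t$ is a value of $\pi$ on $\HH$. This is the standing assumption of \cite{GHR}, written there as $t=n_{\ba}$, since $n_{\ba}=q^m-\pi(\hat{\ba})$. For the decreasing set $\Delta=\{\ba\in\HH\mid\pi(\ba)<q^m-t\}$, put $\Xi(t,m)=E_\Delta$. The {\it hyperbolic code} $\mathrm{Hyp}(t,m)$ is $C_\Delta$, and by Lemma \ref{dist} its minimum distance is $q^m-t$. The next statement is \cite[Theorem 6]{GHR}.

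\begin{teo}\label{crit}
The code $\mathrm{Hyp}(t,m)$ contains its dual if, and only if,
\begin{equation}\label{bound}
q^m-t\leq
\begin{cases}
q^{m/2}&\text{for $m$ even,}\\
q^{(m-1)/2}\left(\lfloor q/2\rfloor+1\right)&\text{for $m$ odd.}
\end{cases}
\end{equation}
\end{teo}

\begin{proof}
Let $u=\lceil L/2\rceil$. It equals $\frac m2(q-1)$ for $m$ even and $\frac{m-1}2(q-1)+\lfloor q/2\rfloor$ for $m$ odd, so the right side of (\ref{bound}) is $\mu(u)$.

If $q^m-t\leq\mu(u)$, every $\ba\in\Delta$ has $\pi(\ba)<\mu(u)$ and hence $|\ba|<u$. Thus $\Xi(t,m)$ lies in $RM(u-1,m)$, which is self-orthogonal.

If $q^m-t>\mu(u)$, take $\ba$ attaining $\mu(u)$. Lemma \ref{mu} gives $\pi(\hat{\ba})=\mu(L-u)\leq\mu(u)$. Both $\ba$ and $\hat{\ba}$ then lie in $\Delta$, while $X^{\ba}\cdot X^{\hat{\ba}}=(-1)^m\neq0$.
\end{proof}

\subsection{Affine variety codes}\label{affine}
Now let each $N_j$ divide $q-1$ and let $Z_j$ be the group of $N_j$th roots of unity. For any $\Delta\subset\HH$, $E_\Delta$ is called an {\it affine variety code}. In this setting $\hat{\ba}\in\HH$ is defined by $\hat\alpha_j\equiv-\alpha_j\pmod{N_j}$. By (\ref{inner}), $X^{\ba}\cdot X^{\bb}\neq0$ exactly when $\bb=\hat{\ba}$. Therefore $E_\Delta$ is self-orthogonal if, and only if, $\hat{\ba}\notin\Delta$ for all $\ba\in\Delta$.

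\section{Subfield-subcodes}\label{subfield}

Let $\F_{q_0}$ be a subfield of $\F_q$ and let $\Delta$ be as in one of the three previous subsections. Put $E^\sigma_\Delta=E_\Delta\cap\F_{q_0}^n$ and let $C^\sigma_\Delta$ be its dual in $\F_{q_0}^n$.

The equality of functions $(X^{\ba})^{q_0}=X^{\varphi(\ba)}$ defines a permutation $\varphi$ of $\HH$. For affine variety codes, $\varphi$ multiplies $\alpha_j$ by $q_0$ modulo $N_j$. For $Z=\F_q^m$, it fixes the entries $0$ and $q-1$ and multiplies the others by $q_0$ modulo $q-1$. In both cases it commutes with $\ba\mapsto\hat{\ba}$. Its orbits $\II$ are the {\it minimal cyclotomic sets}. Let $\Delta^\circ$ be the union of the orbits contained in $\Delta$, and set $\Delta^\perp=\{\ba\in\HH\mid\hat{\ba}\notin\Delta\}$.

Items (1) and (2) below are \cite[Theorem 10]{GHR}. We obtain them by the usual extension of scalars (compare \cite{Sti}), with no need for an explicit basis of $E^\sigma_\Delta$.

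\begin{teo}\label{sub}
The code $C^\sigma_\Delta$ has the same dimension and minimum distance as $C_{\Delta^\circ}$. Moreover:
\begin{enumerate}
\item $\dim C^\sigma_\Delta=\sum_{\II\cap\Delta^\perp\neq\emptyset}\card\II$.
\item $E^\sigma_\Delta\subset C^\sigma_\Delta$ if, and only if, every orbit contained in $\Delta$ meets $\Delta^\perp$.
\end{enumerate}
\end{teo}

\begin{proof}
If $f^{q_0}=f$, the set of exponents occurring in $f$ is stable under $\varphi$. Hence $E^\sigma_\Delta\subset E_{\Delta^\circ}$. Let $\mathrm{tr}$ be the trace from $\F_q$ to $\F_{q_0}$, with dual bases $\{\theta_l\}$ and $\{\theta_l^*\}$. Any $f\in E_{\Delta^\circ}$ equals $\sum_l\theta_l^*\,\mathrm{tr}(\theta_lf)$, and these traces lie in $E^\sigma_\Delta$ because $E_{\Delta^\circ}$ is closed under $q_0$th powers. So a generator matrix $G$ of $E^\sigma_\Delta$ also generates $E_{\Delta^\circ}$ over $\F_q$. The ranks of sets of columns of $G$ do not depend on the field, which proves the first assertion.

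The orbit of $\ba$ meets $\Delta^\perp$ exactly when $\hat{\ba}\notin\Delta^\circ$. Hence the sum in (1) is $n-\card\Delta^\circ$, as required.

Self-orthogonality of either $E^\sigma_\Delta$ or $E_{\Delta^\circ}$ means $GG^t=0$. So (2) says that $E_{\Delta^\circ}$ is self-orthogonal exactly when $\hat{\ba}\notin\Delta^\circ$ for all $\ba\in\Delta^\circ$. For affine variety codes this was shown in Subsection \ref{affine}. For $Z=\F_q^m$, the condition is necessary since $X^{\ba}\cdot X^{\hat{\ba}}\neq0$. Conversely, suppose $X^{\ba}\cdot X^{\bb}\neq0$ with $\ba,\bb\in\Delta^\circ$. By (\ref{inner}), each $\alpha_j+\beta_j$ is $q-1$ or $2(q-1)$, so $\hat\alpha_j\in\{\beta_j,0\}$. Then $\varphi^i(\hat{\ba})\leq\varphi^i(\bb)$ for all $i$, and $\hat{\ba}\in\Delta^\circ$ because $\Delta$ is decreasing.
\end{proof}

\section{Quantum stabilizer codes}\label{quantum}

We can now prove the main theorem, \cite[Theorem 11]{GHR}. As in Section \ref{matrix}, $A$ is an orthogonal $s\times s$ matrix over $\F_q$ with distances $\delta_1,\ldots,\delta_s$.

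\begin{teo}\label{main}
Let $E_i=E_{\Delta_i}$, $1\leq i\leq s$, be codes on the same set $Z$ of $n$ points, all of one of the following types.
\begin{itemize}
\item[a)] $E_i=RM(r_i,m)$, where $r_i\geq0$ and $2r_i+1\leq m(q-1)$.
\item[b)] $E_i=\Xi(t_i,m)$, where $t_i$ is as in Subsection \ref{hyp} and satisfies (\ref{bound}).
\item[c)] $E_i$ is an affine variety code and $\hat{\ba}\notin\Delta_i$ for all $\ba\in\Delta_i$.
\end{itemize}
Let $C_i=E_i^\perp$ have dimension $k_i$ and minimum distance $d_i$. Then:
\begin{enumerate}
\item The code $\CC=[C_1,\ldots,C_s]\cdot A$ has length $\mathfrak n=ns$, dimension $\mathfrak k=\sum_ik_i$ and minimum distance $\mathfrak d\geq\min_i\delta_id_i$, with equality if $E_1\subset\cdots\subset E_s$. In every case $k_i=n-\card\Delta_i$.

In case a), $k_i$ is given by (\ref{rmdim}) with $r=r_i$, and $d_i=(b_i+1)q^{a_i}$, where $r_i+1=a_i(q-1)+b_i$ and $0\leq b_i<q-1$. In case b), $d_i=q^m-t_i$.
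\item The code $\CC$ gives an $[[\mathfrak n,2\mathfrak k-\mathfrak n,\geq\mathfrak d]]_q$ stabilizer code.
\end{enumerate}
\end{teo}

\begin{proof}
The values of $k_i$ and $d_i$ come from (\ref{dim}), Lemmas \ref{dist} and \ref{mu} and Proposition \ref{reed}. Each $C_i$ contains its dual, by Proposition \ref{reed}, Theorem \ref{crit} or Subsection \ref{affine}, and in particular is nonzero. Proposition \ref{mp} gives the parameters of $\CC$ and the inclusion $\CC^\perp\subset\CC$. Theorem \ref{css} gives the stabilizer code.
\end{proof}

\begin{rem}
For nested sequences, \cite{GHR} imposes the conditions only on $E_s$. They then hold for every $E_i$, so that version is included above. In case a), \cite{GHR} assumes $r_i>0$ and a strict inequality; neither is needed.

Our statement corrects two misprints. In case c), \cite{GHR} has $k_i=\card\Delta_i$ and $d_i=\dim C_i$. These cannot be meant literally: $q=5$, $m=1$, $N_1=4$ and $\Delta=\{1\}$ give a $[4,3,2]$ code $C_\Delta$. Also, the last lower entry in (\ref{rmdim}) appears in \cite[Equation (2)]{GHR} with $jm$ in place of $jq$.
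\end{rem}

The companion result for subfield-subcodes, \cite[Theorem 12]{GHR}, follows in the same way.

\begin{teo}\label{mainsub}
Let $\Delta_1,\ldots,\Delta_s\subset\HH$ be as in Section \ref{subfield}, and suppose that every orbit contained in $\Delta_i$ meets $\Delta_i^\perp$. Assume that $A$ has entries in $\F_{q_0}$. Put $k_i=\sum_{\II\cap\Delta_i^\perp\neq\emptyset}\card\II$ and let $d_i$ be the minimum distance of $C^\sigma_{\Delta_i}$. Then $[C^\sigma_{\Delta_1},\ldots,C^\sigma_{\Delta_s}]\cdot A$ is an $[ns,\sum_ik_i,\mathfrak d]$ code over $\F_{q_0}$ with $\mathfrak d\geq\min_i\delta_id_i$, and equality holds if $\Delta_1\subset\cdots\subset\Delta_s$. It gives an $[[ns,2\sum_ik_i-ns,\geq\mathfrak d]]_{q_0}$ stabilizer code.
\end{teo}

\begin{proof}
Apply Theorem \ref{sub}, and then Proposition \ref{mp} and Theorem \ref{css} over $\F_{q_0}$.
\end{proof}

\begin{rem}
Here $d_i$ must be the distance of $C^\sigma_{\Delta_i}$, and not that of $C_{\Delta_i}$ as the wording in \cite{GHR} might suggest. For $q=8$, $q_0=2$ and $E_\Delta=RM(1,1)$ one has $\Delta^\circ=\{0\}$, and the two distances are $2$ and $3$, respectively.
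\end{rem}

\section{Conclusion}

Besides the CSS construction and the usual weight count for matrix-product codes, the theorem of Galindo, Hernando and Ruano needs three elementary facts: the vanishing of power sums, the greedy isolation of one point of a support, and the exchange of one unit between two exponents. The last of these gives both the Reed-Muller distance and the exact range in which a hyperbolic code contains its dual.

\end{document}
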